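\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Swiss Cheese, One Level Up:\\ Graph Removal in Product Spaces and Kneser Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedgut and Regev showed that in product graphs and Kneser graphs, a set of vertices spanning few edges is close to an independent set. We prove that the graph removal lemma itself holds in such hosts: a set of edges spanning few copies of a fixed graph $H$ can be made $H$-free by deleting a small proportion of the edges. We do this for every product distribution $\mu^{\otimes n}$ in which $\mu$ has full support, such as the noisy hypercube with arbitrarily small noise, with constants independent of $n$. We also do it for the Kneser graphs $K(n,k)$ with $k=o(n)$. These hosts can be very sparse, and they violate the pseudorandomness conditions behind the known sparse removal lemmas.
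\end{abstract}

\section{Introduction}

The graph removal lemma began with the work of Ruzsa and Szemer\'edi \cite{RS} on triangles and of Erd\H{o}s, Frankl and R\"odl \cite{EFR} on general graphs; see \cite{CF} for its history and its many uses. We identify a graph with its set of edges and state the lemma in partite form.

\begin{thm}[Graph removal lemma]\label{thm:dense}
For every graph $H$ and $\eps>0$ there is $\delta>0$ with the following property. Let $X$ be a finite set, and let $A_e\subseteq X^e$ for $e\in H$. If at most a $\delta$ proportion of the maps $V(H)\to X$ send every edge $e$ into $A_e$, then one can delete at most $\eps|X|^2$ pairs from each $A_e$ so that no such map remains.
\end{thm}

Friedgut and Regev \cite{FR} studied the statement one level below this one, in which vertices are deleted in order to destroy edges. In the complete graph that statement is trivial. They proved it in tensor powers of a fixed weighted graph and in Kneser graphs, where it is not. This invites the question whether these hosts also satisfy the lemma that served as the model. Can a set of \emph{edges} that spans few triangles be made triangle-free by deleting few edges?

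We answer this question positively, for every graph $H$, in two settings.

The first is that of product graphs with soft constraints (Theorem~\ref{thm:main}). Let $\mu$ be any distribution of full support on the maps from $V(H)$ to a finite set $V$. Count copies of $H$ in $V^n$ according to $\mu^{\otimes n}$, and measure sets of edges by its marginals. Then the removal lemma holds, with $\delta$ independent of $n$. The uniform $\mu$ gives back Theorem~\ref{thm:dense}. For a new example, fix $0<\sigma<2/3$ and let $\mu$ be the distribution on $\{0,1\}^3$ that is invariant under permutations and complementation and in which any two bits differ with probability $\sigma$. We obtain the triangle removal lemma for the hypercube with noise $\sigma$. This weighted graph has $N=2^n$ vertices and is concentrated on a graph of degree $N^{c}$, where $c\to0$ as $\sigma\to0$.

The second is that of Kneser graphs (Theorem~\ref{thm:Kneser}). Here the vertices are the $k$-subsets of $[n]$ and the edges are the disjoint pairs. The removal lemma holds whenever $k\le\gamma n$, where $\gamma>0$ depends only on $H$ and $\eps$. It comes with a counting lemma, which is the missing ingredient for applying the regularity method to subgraphs of Kneser graphs.

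\paragraph{Blow-ups.}
At the level of vertices, sparse sets are explained by juntas \cite{DFR,FR}. At the level of edges this cannot be so, because for any partition of the vertices into two classes the edges between the classes form a triangle-free graph. We show that partitions are, in our two settings, the whole explanation. In a product space, a graph with few copies of $H$ is almost contained in a blow-up of a bounded graph that itself has few copies (Theorem~\ref{thm:structure}). In a Kneser graph, the bounded graph can be taken to admit no homomorphism from $H$ at all.

\paragraph{What remains open.}
We do not treat hard constraints of constant strength, such as $K(n,\alpha n)$ with $\alpha$ fixed and $\eps\to0$. In particular our theorems do not contain that of \cite{FR}. In that regime a further kind of triangle-free graph appears. Split the vertices into three classes, and choose an element $\pi(a)\notin a$ for each $a$ in the first class. Keep all edges between the second and third classes, and keep an edge from $a$ to one of those classes only if its other end contains $\pi(a)$. Our methods do not handle such graphs. We also leave open the case of hypergraphs whose edges share two or more vertices. Finally, our proof for product spaces gives no explicit value of $\delta$.

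\paragraph{Related work.}
Triangle removal has been transferred to random hosts \cite{CG,CGSS} and to pseudorandom hosts \cite{KRSS,CFZ14,CFZ15}. The relative removal lemma of Conlon, Fox and Zhao \cite{CFZ15} assumes the linear forms condition: every subgraph of the $2$-blow-up of $H$ must occur in the host about as often as in a random graph of the same density. Our hosts fail this badly. In a product graph in which the ends of an edge are not independent, the normalized number of $4$-cycles is exponentially large in $n$. In $K(n,k)$ the number of triangles, divided by the random prediction, is
\[
\prod_{i<k}\Big(1-\frac{k^2}{(n-k-i)^2}\Big)\le e^{-k^3/n^2},
\]
so the condition for triangles forces $k=o(n^{2/3})$. The removal lemmas of \cite{CFSZ,Pas} also need control of short cycles. The theorem of \cite{FR} was extended to other configurations by Lifshitz \cite{Lif} and by Alekseev and Filmus \cite{AF}, but there the deleted objects are still vertices.

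We borrow several ideas. Passing to a packing of copies is the first step in \cite{Fox} and \cite{FR}. Working in a limit, and enlarging a set by means of the zero set of a conditional expectation, come from the infinitary proofs of removal lemmas \cite{Tao,ES}. Decomposing $\mu$ as a mixture of simpler distributions is used in \cite{HHM,AF}. Our analytic input is the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}. For Kneser graphs we follow the transference scheme of \cite{CFZ15}, and our hexagon argument is a simple case of Gromov's cones \cite{Gro}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and collects tools. Section~\ref{sec:main} states the results on product spaces and outlines their proof. Section~\ref{sec:reduce} reduces them to two propositions, which are proved in Sections~\ref{sec:split} and~\ref{sec:noise}. Section~\ref{sec:Kneser} treats Kneser graphs and can be read independently. The appendix derives the form of reverse hypercontractivity that we need.

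\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:noise} we fix a finite set $V$, a distribution $\mu$ on $V^h$ with all atoms positive, and a \emph{linear} hypergraph $H$ on $[h]$. Linear means that two distinct edges share at most one vertex, so every graph qualifies. We assume without loss of generality that every vertex lies in an edge. Constants may depend on $V$, $\mu$ and $H$.

A \emph{tuple} is $x=(x_1,\dots,x_h)$ with $x_j\in V^n$. Its \emph{columns} are $x^t=(x_1^t,\dots,x_h^t)$ for $t\in[n]$, and $x\sim\mu^n$ means that the columns are independent with law $\mu$. For $e\subseteq[h]$ and $I\subseteq[n]$ we write $x_e$ and $x_e^I$ for the restrictions of $x$, and $\mu_e^n$ for the law of $x_e$. Given functions $f_e:(V^n)^e\to\{0,1\}$ for $e\in H$, we put
\[
F(x)=\prod_{e\in H}f_e(x_e),
\]
and call $x$ a \emph{copy} if $F(x)=1$. A random set \emph{of density $s$} contains each $t\in[n]$ independently with probability $s$.

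\paragraph{Hints.}
Consider the channel on $V^h$ that replaces each entry, independently and with a small probability, by a uniformly random one. Its matrix is close to the identity. Hence $\mu$ is the image under this channel of a distribution $\mu'$ with all atoms positive. Let $\lambda$ be the joint law of the input and the output. When $(\omega,x)\sim\lambda^n$ we call $\omega$ a \emph{hint}. Given $\omega$, the entries $x_j^t$ are all independent and have full support. We call this conditional law the \emph{box} of $\omega$.

Fix an integer $R\ge2$ such that $\lambda>\frac1R\,\mu'\otimes\mu$ at every point. For $0\le\kappa\le1/R$ we can then write
\begin{equation}\label{eq:comp}
\lambda=\kappa\,\mu'\otimes\mu+(1-\kappa)\lambda_\kappa ,
\end{equation}
where $\lambda_\kappa$ has positive atoms and marginals $\mu'$ and $\mu$. Thus a hint may be drawn blindly on a random set of columns of density $\kappa$, provided that we compensate on the other columns.

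\paragraph{Limits.}
We will argue about sequences of counterexamples. In such an argument the dimension $n$, and all sets, functions and random variables, depend on a hidden index $i\in\mathbb N$, while \emph{constants} do not. All functions are bounded by constants. Conditional expectations are the ordinary ones, taken for each $i$. Unconditional probabilities, expectations and $L^2$ norms denote limits along a fixed nonprincipal ultrafilter. An event is \emph{null} if its probability, in this sense, is $0$. We will often use the following fact: if $A$ is not null and $W$ is a random variable, then $A\cap\{\Pr[A\mid W]\ge\alpha\}$ is not null for some constant $\alpha>0$.

For random variables $X_1,\dots,X_r$, let $\alg{X_1;\dots;X_r}$ be the class of functions that can be approximated in norm, to within any constant, by a sum of a constant number of products $u_1(X_1)\cdots u_r(X_r)$.

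\begin{claim}\label{clm:basic}
Let $\cA=\alg{X_1;\dots;X_r}$.
\begin{enumerate}
\item[(a)] $\cA$ is closed under sums, products, norm limits, and composition with continuous functions.
\item[(b)] If $f\in\cA$ and $\eta>0$, then there are \emph{labels} $L_j=L_j(X_j)$, with a constant number of values, such that $f$ is within $\eta$ of a function of $(L_1,\dots,L_r)$. If $f$ is $\{0,1\}$-valued, this function can be taken $\{0,1\}$-valued.
\item[(c)] Suppose that each $X_j$ determines $W$, and that $Y$ is independent of $(X_1,\dots,X_r)$ given $W$. Then $\E\big[\prod_ju_j(X_j,Y)\mid X_1,\dots,X_r\big]\in\cA$.
\item[(d)] Every function $\Phi\ge0$ has a \emph{zero set} $Z(\Phi)$ with the following properties. We have $\E[\one_{Z(\Phi)}\Phi]=0$, and the probability that $Z(\Phi)$ differs from $\{\Phi\le\eta\}$ tends to $0$ with $\eta$. Up to a null event, $Z(\Phi)$ contains every event $A$ with $\E[\one_A\Phi]=0$. If $\Phi\in\cA$ then $\one_{Z(\Phi)}\in\cA$.
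\end{enumerate}
\end{claim}

\begin{proof}
Part (a) follows from the definition and the Weierstrass theorem. For (b), round the factors $u_j$ to a fine grid. For (c), replace the expectation over $Y$ by an average over $M$ conditionally independent copies of $Y$. The mean square error is $O(1/M)$, and we may fix the copies as functions of $W$ without increasing it. For (d), take $Z(\Phi)=\{\Phi\le\theta_i\}$, where $\theta_i\to0$ along the ultrafilter so slowly that this event has probability $\inf_{\eta>0}\Pr[\Phi\le\eta]$. Then $\one_{Z(\Phi)}$ is the norm limit of $\max(1-\Phi/\eta,0)$ as $\eta\to0$, and the assertions follow.
\end{proof}

\paragraph{Reverse hypercontractivity.}
The following consequence of \cite{MOS} is derived in the appendix.

\begin{lemma}\label{lem:rh}
Let $\beta>0$ be a constant. Suppose that, given $W$, the pairs $(X^t,Y^t)$ are independent, and that the law of each is at least $\beta$ times the product of its marginals. Let $A$ be an event determined by $(W,X)$ and $B$ an event determined by $(W,Y)$. Suppose that for some constant $\alpha>0$ the event that $\Pr[A\mid W]\ge\alpha$ and $\Pr[B\mid W]\ge\alpha$ is not null. Then $A\cap B$ is not null.
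\end{lemma}

In each application the laws of the pairs have full support and come from a fixed finite list, so such a $\beta$ exists.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all $n$. Let $A_e\subseteq(V^n)^e$ for $e\in H$, and suppose that
\begin{equation}\label{eq:few}
\Pr_{x\sim\mu^n}[x_e\in A_e\text{ for all }e\in H]\le\delta .
\end{equation}
Then there are sets $B_e\subseteq A_e$ with $\mu^n_e(A_e\setminus B_e)\le\eps$ such that no tuple $x$ satisfies $x_e\in B_e$ for all $e\in H$.
\end{theorem}

The proof also yields the following counterpart of the junta theorem of \cite{DFR}.

\begin{theorem}\label{thm:structure}
For every $\eps>0$ there are $\delta>0$ and $M$ such that the following holds for all $n$. If \eqref{eq:few} holds, then there are a partition of $V^n$ into at most $M$ parts and sets $T_e\subseteq(V^n)^e$, each a union of products of parts, such that $\mu_e^n(A_e\setminus T_e)\le\eps$ for all $e$ and
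\[
\Pr_{x\sim\mu^n}[x_e\in T_e\text{ for all }e\in H]\le\eps .
\]
\end{theorem}

As an illustration, the arithmetic removal lemma of Green \cite{Green} and Kr\'al', Serra and Vena \cite{KSV} holds for biased measures.

\begin{cor}
Let $G$ be a finite group, let $h\ge3$, and let $\pi$ be a distribution of full support on the solutions of $g_1\cdots g_h=1$. For every $\eps>0$ there is $\delta>0$ such that the following holds for all $n$. If $A_1,\dots,A_h\subseteq G^n$ and $\pi^n(A_1\times\dots\times A_h)\le\delta$, then all solutions in $A_1\times\dots\times A_h$ can be destroyed by deleting from each $A_j$ a set of $\pi_j^n$-measure at most $\eps$.
\end{cor}

\begin{proof}
We use the reduction of \cite{KSV}. Let $\mu$ be the law of $(v_1,\dots,v_h)$, where $v_1$ is uniform in $G$, $g\sim\pi$ is independent of it, and $v_{j+1}=v_jg_j$. It has full support. Apply Theorem~\ref{thm:main}, with $\eps/h$ in place of $\eps$, to the $h$-cycle and the sets $\{(a,ag):a\in G^n,\ g\in A_j\}$. Delete $g$ from $A_j$ if at least a $1/h$ proportion of the pairs $(a,ag)$ were deleted from the $j$th set. This costs at most $\eps$. A surviving solution, started at a random point, would give a surviving cycle with positive probability.
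\end{proof}

\subsection{Sketch of the proof}

If the copies cannot be destroyed cheaply, there is a distribution $\nu$ on copies whose marginal on each edge has bounded density with respect to $\mu_e^n$. We call it a packing. Each edge of a $\nu$-random copy looks typical, but the copy as a whole need not resemble a sample from $\mu^n$ in any way.

In the dense case one would regularize, and then move each vertex of such a copy to a random vertex of the same part. Here this fails twice. Moving the vertices independently destroys their correlation, so the new edges are atypical. Also, the usual counting lemma is false: on the noisy cube, the event that $a$ and $b$ are closer than average is correlated with the same event for the other two sides of a triangle, although it is independent of every event of the form $\{a\in U,\ b\in U'\}$ in the limit.

We get around the second problem by never counting. In a limit in which the copies are null, we enlarge each set as far as possible while keeping them null. Reverse hypercontractivity shows that a maximal set is determined by vertex labels inside the box of any hint. These labels depend on the hint. Using \eqref{eq:comp} we remove that dependence on a random block of columns, and then we combine the blocks. This gives Theorem~\ref{thm:structure}.

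For the first problem, we turn $\nu$ into $\mu^n$ by resampling more and more columns, and show that the probability of a copy stays positive. A very small proportion $s$ of the columns can be resampled while preserving all labels, because at small scales the labels of different vertices are almost independent. After that, the fresh columns are available to pay for a blind hint, as in \eqref{eq:comp}, on some columns that still come from $\nu$. In the box of this hint the vertices really are independent, and the dense argument applies. Each such step multiplies $s$ by a fixed factor, so finitely many steps suffice.

\section{Reducing to packings and split sets}\label{sec:reduce}

\begin{definition}
A distribution $\nu$ on tuples is a \emph{$K$-packing} if its marginal $\nu_e$ is at most $K\mu_e^n$ for every $e\in H$.
\end{definition}

\begin{claim}\label{clm:lp}
Suppose that the copies cannot be destroyed by deleting a set of measure at most $\eps$ from each $A_e$. Then there is a $(|H|/\eps)$-packing supported on copies.
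\end{claim}

\begin{proof}
Minimize $\sum_e\E_{\mu_e^n}[c_e]$ over functions $c_e\ge0$ such that $\sum_ec_e(x_e)\ge1$ for every copy $x$. The sets $\{c_e\ge1/|H|\}$ meet every copy, so by Markov's inequality the minimum exceeds $\eps/|H|$. By linear programming duality there is a measure on copies, of mass greater than $\eps/|H|$, whose marginals are at most $\mu_e^n$. Normalize it.
\end{proof}

From now on we use the limit conventions. We say that $f_e$ is \emph{split} if $f_e\in\alg{x_j:j\in e}$ under $\mu^n$. We write $\nu(F)$ for the probability of a copy under $\nu$.

\begin{prop}\label{prop:split}
If $\mu^n(F)=0$, then there are split $\{0,1\}$-valued functions $f'_e$ such that each event $\{f_e>f'_e\}$ is null and $\mu^n(\prod_ef'_e)=0$.
\end{prop}

\begin{prop}\label{prop:noise}
Suppose that every $f_e$ is split, and that $\nu$ is a $K$-packing for a constant $K$. If $\nu(F)>0$, then $\mu^n(F)>0$.
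\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
Suppose that Theorem~\ref{thm:main} fails for some $\eps$. Take a counterexample with $\delta=1/i$ for each $i$, and let $f_e=\one_{A_e}$. Then $\mu^n(F)=0$, while Claim~\ref{clm:lp} gives a packing $\nu$ with $\nu(F)=1$. Let $f'_e$ be as in Proposition~\ref{prop:split}. Null sets for $\mu_e^n$ are null for $\nu_e$, so $\nu(\prod_ef_e')=1$. This contradicts Proposition~\ref{prop:noise}.

If Theorem~\ref{thm:structure} fails, take a counterexample with $\delta=1/i$ and $M=i$ for each $i$. By Claim~\ref{clm:basic}(b), each $f'_e$ differs with probability at most $\eps/(2|H|)$ from the indicator of a set $T_e$ that is determined by labels. The common refinement of all these labels has a constant number of parts. So the conclusion holds for infinitely many $i$, a contradiction.
\end{proof}

\section{The splitting argument}\label{sec:split}

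Here we prove Proposition~\ref{prop:split}. We enlarge the functions one edge at a time. The first lemma performs the enlargement, and the next two show that the enlarged function is split.

\begin{lemma}\label{lem:local}
Suppose that $\mu^n(F)=0$, and let $e\in H$. There is a $\{0,1\}$-valued function $f(x_e)$ such that $\{f_e>f\}$ is null, the copies remain null when $f_e$ is replaced by $f$, and under $\lambda^n$ we have
\begin{equation}\label{eq:local}
f\in\alg{(\omega,x_j):j\in e}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\prod_{e'\ne e}f_{e'}$, $\Phi=\E[G\mid x_e]$ and $\Psi=\E[G\mid\omega,x_e]$. Let $f$ be the indicator of $Z(\Phi)$. Since $\E[f_e\Phi]=0$ and $\E[f\Phi]=0$, the first two assertions hold.

Given $\omega$, the vertices outside $e$ are independent of $x_e$. Since $H$ is linear, each factor of $G$ involves at most one vertex of $e$. By Claim~\ref{clm:basic}(c) and (d), both $\Psi$ and the indicator of $Z(\Psi)$ lie in the class in \eqref{eq:local}. It remains to show that $Z(\Phi)$ and $Z(\Psi)$ agree up to a null event.

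One inclusion follows from $\E[f\Psi]=\E[f\Phi]=0$. If the other fails, then $Z(\Psi)\cap\{\Phi\ge\eta\}$ is not null for some $\eta>0$. So there is a non-null set of values of $x_e$ for which both $Z(\Psi)$ and $\{G=1\}$ have conditional probability at least some constant $\alpha>0$. Given $x_e$, the pairs $(\omega^t,x^t_{[h]\setminus e})$ are independent and have full support. By Lemma~\ref{lem:rh}, $Z(\Psi)\cap\{G=1\}$ is not null. But its probability is $\E[\one_{Z(\Psi)}\Psi]=0$.
\end{proof}

If $|e|=1$ then $f$ is trivially split, so assume that $|e|\ge2$. We next remove the hint on one block of columns.

\begin{lemma}\label{lem:block}
Let $f(x_e)$ be $\{0,1\}$-valued and satisfy \eqref{eq:local}. Let $I$ be a random set of density $1/R$, independent of $x\sim\mu^n$, and let $z=x_e^{[n]\setminus I}$. Then
\[
f\in\alg{(I,x_j):j\in e;\ (I,z)} .
\]
\end{lemma}

\begin{proof}
Put $\kappa=1/R$. Draw $\omega^t$ from $\mu'$, independently of everything else, for $t\in I$. Draw it from $\lambda_\kappa(\,\cdot\mid x^t)$ for $t\notin I$. By \eqref{eq:comp} we have $(\omega,x)\sim\lambda^n$. Given $(I,z)$, the hint is independent of $x_e^I$.

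Fix $j\in e$. Let $y$ be a new sample of $x_{e\setminus j}$ from the box of $\omega$. Then $(\omega,x_j,y)$ has the same law as $(\omega,x_e)$, so
\begin{equation}\label{eq:localy}
f(x_j,y)\in\alg{(\omega,x_j);(\omega,y)} .
\end{equation}
Let $W=(I,x_j^{[n]\setminus I})$. Given $W$, the variable $x_j^I$ is independent of $(\omega,y)$, and the pairs $(\omega^t,y^t)$ are independent of each other. The law of $(\omega^t,y^t)$ depends only on the \emph{state} of $t$, which is $*$ if $t\in I$ and $x_j^t$ otherwise. Let $q_w$ be the law of $y^t$ in state $w$. The main part of the proof is to show that
\begin{equation}\label{eq:sections}
f(x_j,y)\in\alg{(I,x_j);(W,y)} .
\end{equation}

\emph{Step 1: recurrent couplings.}
For each value of $W$ define the pseudometric
\[
d(y,y')=\Pr_{x_j^I}[f(x_j,y)\ne f(x_j,y')] .
\]
A \emph{coupling} is a family $\tau=(\tau_w)$, not depending on $i$, of positive distributions on pairs, where $\tau_w$ has both marginals equal to $q_w$. Used independently in each column, it defines a law for $(W,y,y')$. We call $\tau$ \emph{recurrent} if for every $\eta>0$ and every non-null event $B$ determined by $(W,y)$, the event $B\cap\{d(y,y')\le\eta\}$ is not null.

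Let $\tau$ be the coupling in which $y$ and $y'$ are independent samples from the box of the same hint $\omega$. We claim that it is recurrent. By \eqref{eq:localy}, for every $\zeta>0$ there is a label $L=L(\omega,y)$, with a constant number $M$ of values, and a function $g(\omega,x_j,L)$ that differs from $f(x_j,y)$ with probability at most $\zeta$. Call $y$ \emph{good} if this probability, given $(W,\omega,y)$, is at most $\eta/2$. For small $\zeta$ the event $B_0=B\cap\{y\text{ is good}\}$ is not null. Given $(W,\omega)$, the variables $y$ and $y'$ are independent and identically distributed. By Cauchy--Schwarz, with probability at least $\Pr[B_0]^2/M$ they both satisfy $B_0$ and have the same label. In that case $d(y,y')\le\eta$.

\emph{Step 2: composing couplings.}
Let $(\xi_w)$ be positive distributions on triples $(y,y',y'')$, and suppose that their marginals on $(y,y')$ and on $(y',y'')$ are recurrent couplings. We claim that their marginal on $(y,y'')$ is recurrent too.

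Let $B$ be non-null. Then $C=B\cap\{d(y,y')\le\eta\}$ is not null, so $B'=\{\Pr[C\mid W,y']\ge\alpha\}$ is not null for some $\alpha>0$. Hence $C'=B'\cap\{d(y',y'')\le\eta\}$ is not null, and $\{\Pr[C'\mid W,y']\ge\alpha'\}$ is a non-null subset of $B'$ for some $\alpha'>0$. Lemma~\ref{lem:rh}, applied conditionally on $(W,y')$, shows that $C\cap C'$ is not null. On this event $B$ holds and $d(y,y'')\le2\eta$.

It follows that every power $\tau^m$ of $\tau$, viewed as a Markov chain, is recurrent. As $m\to\infty$ we have $\tau_w^m\to q_w\otimes q_w$. So for large $m$,
\[
\xi_w(a,b,c)=\tau^m_w(a,b)\,q_w(c)+q_w(a)\,\tau_w^m(b,c)-q_w(a)q_w(b)q_w(c)
\]
is a positive distribution. Its marginals on $(a,b)$ and $(b,c)$ are $\tau_w^m$, and its marginal on $(a,c)$ is $q_w\otimes q_w$. Therefore the \emph{independent} coupling is recurrent.

\emph{Step 3: proof of \eqref{eq:sections}.}
Fix $\eta>0$, and let $\Phi=\Pr[d(y,y')\le\eta\mid W,y]$ under the independent coupling. By recurrence $Z(\Phi)$ is null, so $\Pr[\Phi\le c]\le\eta$ for some constant $c>0$. Take $M$ independent samples $y_1,\dots,y_M$ from the law of $y$ given $W$, where $(1-c)^M\le\eta$. With probability at least $1-2\eta$, one of them is within $\eta$ of $y$. Fix the samples as functions of $W$ so that this remains true, and let $m=m(W,y)$ be the index of the nearest one. Then $f(x_j,y)=f(x_j,y_m)$ with probability at least $1-3\eta$. Each $f(x_j,y_l)$ is a function of $(I,x_j)$, so \eqref{eq:sections} follows.

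\emph{Step 4: conclusion.}
For each $\omega$, view $f$ as the kernel of an operator $K_j$ from $L^2(x_{e\setminus j})$ to $L^2(x_j)$, both spaces taken in the box of $\omega$. Its Hilbert--Schmidt norm is at most $1$. Let $\Pi_j$ be the projection of $L^2(x_j)$ onto the singular vectors with singular value at least $\theta$. There are at most $\theta^{-2}$ of them, and each has the form
\begin{equation}\label{eq:u}
u(\omega,x_j)=\E[f(x_j,y)\,v(\omega,y)\mid\omega,x_j],\qquad \E[v^2\mid\omega]\le\theta^{-2}.
\end{equation}
In particular $|u|\le1/\theta$. If $f$ is within $\eta$ of a sum of $M$ products as in \eqref{eq:local}, then the best rank-$M$ approximation theorem gives $\|f-\Pi_jf\|^2\le\eta^2+M\theta^2$. The projections $\Pi_j$ act on different variables, so $\prod_{j\in e}\Pi_jf\to f$ in norm as $\theta\to0$. Hence $f$ is a norm limit of finite sums of products of functions of $\omega$ and functions of the form \eqref{eq:u}.

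In \eqref{eq:u} we may also condition on $I$, since $y$ is independent of $(I,x)$ given $\omega$. Substituting the approximations provided by \eqref{eq:sections} gives $u\in\alg{(I,x_j);(W,\omega)}$. As $W$ is determined by $(I,z)$, we obtain
\[
f\in\alg{(I,x_j):j\in e;\ (I,z,\omega)} .
\]
Finally, take the conditional expectation of the approximating sums given $(I,x_e)$. This does not increase their distance from $f$. It turns a function of $(I,z,\omega)$ into a function of $(I,z)$, because $\omega$ is independent of $x_e^I$ given $(I,z)$.
\end{proof}

\begin{lemma}\label{lem:glue}
A function $f$ as in Lemma~\ref{lem:block} is split.
\end{lemma}

\begin{proof}
Let $\cI=(I_1,\dots,I_R)$ be the partition of $[n]$ obtained by assigning each column to a uniformly random block. For $D\subseteq[R]$, let $z_D$ be the restriction of $x_e$ to the blocks outside $D$, and put
\[
\cA_D=\alg{(\cI,x_j):j\in e;\ (\cI,z_D)} .
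\]
By Lemma~\ref{lem:block}, $f\in\cA_{\{r\}}$ for every $r$. We will show that $\cA_D\cap\cA_{D'}\subseteq\cA_{D\cup D'}$. Then $f\in\cA_{[R]}$, and fixing a suitable value of $\cI$ in each approximation shows that $f$ is split.

First, the operator $\E[\,\cdot\mid\cI,z_D]$ maps $\cA_{D'}$ into $\cA_{D\cup D'}$. For a single product this is Claim~\ref{clm:basic}(c), with $W=\cI$ and with $Y$ the restriction of $x_e$ to the blocks in $D$. The general case follows by linearity and continuity.

Now let $g\in\cA_D\cap\cA_{D'}$ and $\eta>0$. There is a vector of labels $L=(L_j(\cI,x_j))_{j\in e}$ such that $g$ is within $\eta$ of
\[
\E[g\mid\cI,z_D,L]=\sum_\ell\one_{L=\ell}\,\frac{P_\ell}{Q_\ell},
\qquad P_\ell=\E[g\one_{L=\ell}\mid\cI,z_D],\quad Q_\ell=\E[\one_{L=\ell}\mid\cI,z_D].
\]
Both $g\one_{L=\ell}$ and $\one_{L=\ell}$ lie in $\cA_{D'}$, so $P_\ell,Q_\ell\in\cA_{D\cup D'}$. Replacing each $Q_\ell$ by $\max(Q_\ell,\theta)$ gives a function in $\cA_{D\cup D'}$. It changes the sum only on an event of probability at most $\theta$ times the number of values of $L$. Letting $\theta\to0$ and then $\eta\to0$ gives $g\in\cA_{D\cup D'}$.
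\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Go through the edges of $H$ in any order, each time replacing $f_e$ by the function given by Lemma~\ref{lem:local}. The copies remain null throughout, and each new function is split by Lemma~\ref{lem:glue}.
\end{proof}

\section{Replacing a packing by noise}\label{sec:noise}

Here we prove Proposition~\ref{prop:noise}. Let $\nu^{(s)}$ be the law of a sample from $\nu$ after the columns in a random set of density $s$ have been redrawn from $\mu$. Each $\nu^{(s)}$ is a $K$-packing, and $\nu^{(1)}=\mu^n$.

Since the $f_e$ are split, for every $\eta>0$ there are labels $L_j:V^n\to[M]$ and $\{0,1\}$-valued functions $g_e$, depending only on the labels, such that
\begin{equation}\label{eq:labels}
\mu_e^n(D_e)\le\eta,\qquad\text{where }D_e=\one_{f_e\ne g_e}.
\end{equation}
We will make a new choice of $\eta$, and so of the labels, each time we use this.

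\begin{lemma}\label{lem:start}
If $\nu(F)>0$, then $\nu^{(s)}(F)>0$ for some constant $s>0$.
\end{lemma}

The proof rests on the following claim. We write $x_{-j}$ for $x_{[h]\setminus j}$.

\begin{claim}\label{clm:decor}
Let $u=u(x_j)$ be a function, let $x\sim\mu^n$, and let $J$ be an independent random set of density $s$. Then
\[
\lim_{s\to0}\ \Big\|\,\E\big[u\mid J,x_j^{[n]\setminus J},x_{-j}^J\big]-\E\big[u\mid J,x_j^{[n]\setminus J}\big]\Big\|=0 .
\]
\end{claim}

\begin{proof}
Since $\mu$ has full support, the maximal correlation $\rho$ between its $j$th entry and the other entries is less than $1$. Let $u=\sum_{D\subseteq[n]}u_D$ be the Efron--Stein decomposition. Fix $J$. The difference of the two conditional expectations kills $u_D$ if $D\cap J=\emptyset$. It maps the other components to orthogonal functions, of norm at most $\rho^{|D\cap J|}\|u_D\|$ (see \cite{Mos}). Averaging over $J$, the squared norm in the claim is at most
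\[
S\big(1-s(1-\rho^2)\big)-S(1-s),\qquad\text{where }S(r)=\lim_i\sum_Dr^{|D|}\|u_D\|^2 .
\]
The function $S$ is bounded and nondecreasing on $[0,1)$, and both arguments tend to $1$ from below. So the difference tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Choose $\eta$ with $2K|H|\eta\le\nu(F)/3$, and labels as in \eqref{eq:labels}. Then choose $\theta\in(0,1)$ with $hKM\theta\le\nu(F)/3$. In this proof $o(1)$ refers to $s\to0$ with these choices fixed.

Let $x\sim\nu$, and obtain $x'$ by redrawing the columns in a random set $J$ of density $s$. Define
\[
p_j=\Pr[L_j(x'_j)=L_j(x_j)\mid J,x_j],\qquad \chi_j=\one_{p_j\ge\theta},\qquad
w_j=\frac{\chi_j}{p_j}\,\one_{L_j(x'_j)=L_j(x_j)} .
\]
If $x_j$ had the law $\mu_j^n$, we would have $\Pr[p_j<\theta]\le M\theta$. Its actual law is at most $K\mu_j^n$, so $\Pr[p_j<\theta]\le KM\theta$. For the same reason, Claim~\ref{clm:decor}, applied to the indicators of the $M$ values of $L_j$, gives
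\[
\big\|\E[w_j\mid J,x,x'_{-j}]-\chi_j\big\|=o(1).
\]
Consequently, whenever $w_j$ is multiplied by a bounded function of $(J,x,x'_{-j})$, it can be replaced by $\chi_j$ at a cost of $o(1)$ in the expectation. This rule also holds when $x\sim\mu^n$.

Let $w=\prod_jw_j$ and $g=\prod_eg_e$. Where $w>0$ we have $g(x')=g(x)$. Applying the rule $h$ times,
\begin{equation}\label{eq:mainterm}
\E[w\,g(x')]=\E\Big[g(x)\prod_j\chi_j\Big]+o(1)\ge\nu(F)-K|H|\eta-hKM\theta-o(1).
\end{equation}
Next fix $e\in H$. Applying the rule to the vertices outside $e$,
\[
\E[w\,D_e(x'_e)]\le\E\Big[D_e(x_e')\prod_{j\in e}w_j\Big]+o(1).
\]
The expectation on the right involves $x$ only through $x_e$. So it is at most $K$ times its value when $x\sim\mu^n$. In that case $x$ and $x'$ are exchangeable given $J$, and each $w_j$ is unchanged when they are exchanged. We may therefore replace $D_e(x'_e)$ by $D_e(x_e)$, and then apply the rule to the vertices in $e$. This gives
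\begin{equation}\label{eq:errterm}
\E[w\,D_e(x'_e)]\le K\eta+o(1).
\end{equation}
Finally, $F\ge g-\sum_eD_e$ and $0\le w\le\theta^{-h}$. By \eqref{eq:mainterm} and \eqref{eq:errterm},
\[
\theta^{-h}\nu^{(s)}(F)\ge\E[wF(x')]\ge\nu(F)/3-o(1),
\]
which is positive for small $s$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $0<s<s'\le1$ be constants with $s\ge(1-1/R)s'$. If $\nu^{(s)}(F)>0$, then $\nu^{(s')}(F)>0$.
\end{lemma}

\begin{proof}
Let $c=\nu^{(s)}(F)$. Choose $\eta$ with $2K|H|\eta\le c/3$, labels as in \eqref{eq:labels}, and $\theta>0$ with $hKM\theta\le c/3$. Put $\kappa=1-s/s'\le1/R$.

Let $\bar x\sim\nu$, and let $J$ be a random set of density $s'$. We define a tuple $x$ and a hint $\omega$ on $J$, treating the columns independently.
\begin{itemize}
\item If $t\notin J$, put $x^t=\bar x^t$.
\item If $t\in J$, then with probability $\kappa$ put $x^t=\bar x^t$ and draw $\omega^t\sim\mu'$ independently. Otherwise draw $(\omega^t,x^t)\sim\lambda_\kappa$.
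\end{itemize}
Then $x\sim\nu^{(s)}$. Moreover, given $(J,\bar x)$, the entries of $\omega$ are independent with law $\mu'$. Hence, if we redrew $x^J$ from the box of $\omega$, the resulting tuple would have the law $\nu^{(s')}$.

Instead, define $x'$ as follows. Keep the columns outside $J$. For each $j$ independently, redraw $x_j^J$ from the box of $\omega$, conditioned on the label $L_j(x_j)$ being preserved. Let $p_j$ be the probability of the event that we condition on. When all $p_j\ge\theta$, the conditioning increases probabilities by a factor of at most $\theta^{-h}$. Therefore
\begin{equation}\label{eq:dominate}
\nu^{(s')}(F)\ge\theta^h\Pr[F(x')=1\text{ and }p_j\ge\theta\text{ for all }j].
\end{equation}

Fix $e\in H$. The variables $(J,\omega,x_e,x'_e)$ are produced from $\bar x_e$ by a random procedure that does not look at the rest of $\bar x$. So their law is at most $K$ times what it would be if $\bar x_e\sim\mu_e^n$. In that case \eqref{eq:comp} shows that, given $(J,\omega,x_e^{[n]\setminus J})$, the variables $x_j^J$ for $j\in e$ are independent samples from the box of $\omega$. Redrawing each of them within its label class preserves this law. So we would have $x_e'\sim\mu_e^n$, and also $\Pr[p_j<\theta]\le M\theta$ for $j\in e$. For the actual $\bar x$ it follows that
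\[
\E[D_e(x_e)]\le K\eta,\qquad \E[D_e(x'_e)]\le K\eta,\qquad \Pr[p_j<\theta]\le KM\theta .
\]
Since $x$ and $x'$ have the same labels, $F(x')=F(x)$ unless some $D_e(x_e)$ or $D_e(x'_e)$ equals $1$. The probability in \eqref{eq:dominate} is thus at least $c-2K|H|\eta-hKM\theta\ge c/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Lemma~\ref{lem:start} gives a constant $s>0$ with $\nu^{(s)}(F)>0$. Finitely many applications of Lemma~\ref{lem:grow} raise $s$ to $1$.
\end{proof}

\section{Kneser graphs, one level up}\label{sec:Kneser}

In this section $H$ is a graph on $[h]$ with at least one edge, and the limit conventions are no longer in force. We write $K=K(n,k)$ and $\gamma=k/n$, and assume that $hk\le n$. For a subgraph $G$ of $K$, let $t(H,G)$ be the proportion of the homomorphisms $H\to K$ that map $H$ into $G$.

\begin{theorem}\label{thm:Kneser}
For every $H$ and $\eps>0$ there are $\delta,\gamma_0>0$ and $M$ such that the following holds whenever $1\le k\le\gamma_0n$. Let $G$ be a subgraph of $K(n,k)$ with $t(H,G)\le\delta$. Then one can delete from $G$ at most an $\eps$ proportion of the edges of $K(n,k)$ so that the remaining graph has a homomorphism to a graph $\Gamma$ on at most $M$ vertices, where $H$ has no homomorphism to $\Gamma$. In particular, the remaining graph is $H$-free.
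\end{theorem}

We deduce this from Theorem~\ref{thm:dense} and the following counting lemma. For a function $f$ on the ordered edges of $K$, let
\[
\|f\|_\square=\max_{|u|,|v|\le1}\big|\E[f(a,b)u(a)v(b)]\big| ,
\]
where $(a,b)$ is a uniformly random ordered edge.

\begin{theorem}\label{thm:counting}
For every $H$ there is a constant $C$ such that the following holds. Let $x$ be a uniformly random homomorphism $H\to K$, and let $f_e$, for $e\in H$, be functions from the ordered edges of $K$ to $[-1,1]$. Then for every $e_0\in H$,
\[
\Big|\E\prod_{e\in H}f_e(x_e)\Big|\le C\big(\|f_{e_0}\|_\square+\sqrt\gamma\big)^{1/6}.
\]
\end{theorem}

The key fact is that an average of this kind hardly depends on how the sets at non-adjacent vertices overlap. Call a random homomorphism $x$ from a graph $T$ to $K$ \emph{generic} if its law is invariant under the permutations of $[n]$ and $\E|x_u\cap x_v|\le2\gamma k$ for all $u\ne v$. If $T$ has at most $1/(2\gamma)$ vertices, the uniformly random homomorphism is generic. Indeed, given the other sets, $x_u$ is a uniformly random $k$-subset of a set of size at least $n/2$.

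\begin{lemma}[The Overlap Lemma]\label{lem:overlap}
Let $T$ be a graph on $m\le1/(2\gamma)$ vertices, and let $x$ be a generic homomorphism $T\to K$. Let $x^*$ be a uniformly random $m$-tuple of pairwise disjoint $k$-sets. Let $F$ be a product of functions bounded by $1$ in absolute value, each depending on one vertex of $T$ or on the two ends of an edge of $T$. Then
\[
|\E F(x)-\E F(x^*)|\le4m\sqrt{m\gamma}.
\]
\end{lemma}

\begin{proof}
We use a standard eigenvalue bound for the Johnson scheme (see \cite{GM}). If $A$ is a uniformly random $l$-subset of a finite set and $S$ is a uniformly random $s$-subset of $A$, then every function $P$ satisfies
\begin{equation}\label{eq:johnson}
\Var\E[P(A)\mid S]\le\frac sl\Var P(A).
\end{equation}

Fix a vertex $u$. Write $F=PQ$, where $P$ is the product of the factors that involve $u$. Condition on the sets at the neighbors of $u$, and let $\Omega$ be the complement of their union. By symmetry $x_u$ is now a uniformly random $k$-subset of $\Omega$. Let $\bar P$ be the conditional mean of $P$.

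Let $Y$ be the part of $\Omega$ covered by the sets $x_v$ with $v\ne u$. Put $S=Y\cap x_u$ and $S'=Y\setminus x_u$. Given $S$ and all the sets $x_v$ with $v\ne u$, symmetry shows that $x_u\setminus S$ is a uniformly random subset of $\Omega\setminus Y$ of the appropriate size. So the conditional expectation of $P$ given this information is $\E[P\mid S,S']$.

Now also condition on the sizes of $S$ and $S'$. By symmetry $x_u$ is still uniform, and $S$ and $S'$ are independent uniformly random subsets of $x_u$ and $\Omega\setminus x_u$ of those sizes. Apply \eqref{eq:johnson} first to $S\subseteq x_u$ and then, given $S$, to $S'\subseteq\Omega\setminus x_u$. We get
\[
\Var\E[P\mid S,S']\le\frac{|S|}k+\frac{|S'|}{|\Omega|-k}\le\frac{|S|}k+2m\gamma .
\]
Since $\E|S|\le2m\gamma k$, removing the conditioning gives $|\E[PQ]-\E[\bar PQ]|\le2\sqrt{m\gamma}$.

The quantity $\E[\bar PQ]$ depends only on the joint law of the sets $x_v$ with $v\neq u$. Replace $x_u$ by a uniformly random $k$-set disjoint from all the others. The new homomorphism is generic, so the same estimate applies to it, and $\E F$ has changed by at most $4\sqrt{m\gamma}$. After doing this for each vertex in turn, we reach the law of $x^*$.
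\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
We may assume that $\gamma$ is smaller than a suitable constant depending on $H$. Say $e_0=\{1,2\}$, and write $f=f_{e_0}$. By Lemma~\ref{lem:overlap}, at a cost of $O(\sqrt\gamma)$ we may take $x_1,\dots,x_h$ to be pairwise disjoint.

Let $m=\lfloor1/(4\gamma)\rfloor$, and let $a_1,\dots,a_m,b_1,\dots,b_m,x_3,\dots,x_h$ be uniformly random pairwise disjoint $k$-sets. Let $B$ be the $m\times m$ matrix with entries $f(a_i,b_j)$. We may take $(x_1,x_2)=(a_i,b_j)$ for random $i$ and $j$. Once the sets are fixed, the factors other than $f$ multiply to a function of $i$ times a function of $j$, each bounded by $1$. So the absolute value of our average is at most
\[
\E\frac{\|B\|_{\mathrm{op}}}m\le\Big(\E\frac{\tr(BB^{\mathsf T})^3}{m^6}\Big)^{1/6}\le\Big(|\Lambda|+\frac6m\Big)^{1/6}.
\]
Here $\Lambda$ is the expectation, over six pairwise disjoint sets, of the product around a hexagon,
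\[
f(a,b)\,f(a',b)\,f(a',b^\circ)\,f(a^\circ,b^\circ)\,f(a^\circ,b')\,f(a,b') .
\]

We now sample the hexagon differently. Let $(a,b)$ and $(a^\circ,b^\circ)$ be independent random edges. Given these, choose independently a random $a'$ disjoint from $b\cup b^\circ$ and a random $b'$ disjoint from $a\cup a^\circ$. This homomorphism is generic, so by Lemma~\ref{lem:overlap} the expectation changes by $O(\sqrt\gamma)$. Fix $(a^\circ,b^\circ)$. Averaging over $a'$ turns the second and third factors into a function of $b$, and averaging over $b'$ turns the last two factors into a function of $a$. The pair $(a,b)$ is still a uniformly random edge. Hence $|\Lambda|\le\|f\|_\square+O(\sqrt\gamma)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kneser}]
Put $\eps_1=\eps/(2|H|^2+2)$. Let $\delta_1$ be the constant that Theorem~\ref{thm:dense} provides for $\eps_1$, and put $\delta=\eps_1^{|H|}\delta_1/3$. Choose $\eta>0$ with $|H|\,C(2\eta)^{1/6}\le\delta$, and let $M=4^{\lceil\eta^{-2}\rceil}$. We take $\gamma_0\le\eta^2$, small in terms of all these constants.

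Let $f$ be the indicator of $G$, and let $X$ be the vertex set of $K$. Given a partition of $X$, let $W(a,b)$ be the proportion of the edges of $K$ between the parts of $a$ and $b$ that lie in $G$, or $0$ if there are no such edges. There is a partition into at most $M$ parts with $\|f-W\|_\square\le\eta$. This is the usual argument of Frieze and Kannan \cite{FK}. If the inequality fails, it fails for some $\pm1$-valued $u$ and $v$, and refining the partition by $u$ and $v$ raises the mean of $W^2$ over the edges of $K$ by at least $\eta^2$.

Replace $f$ by $W$ on one edge of $H$ at a time. Theorem~\ref{thm:counting} gives $\E\prod_eW(x_e)\le2\delta$ for a uniformly random homomorphism $x$. Next apply Lemma~\ref{lem:overlap} with $T$ edgeless and $F$ a product of indicators of parts. It shows that the joint law of the parts containing $x_1,\dots,x_h$ is within $O(M^h\sqrt\gamma)$ of their law for independent uniformly random vertices. The same holds for the two ends of a random edge. For small $\gamma_0$ we conclude that $\E\prod_eW(x_e)\le3\delta$ for independent vertices.

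So at most a $\delta_1$ proportion of the maps $[h]\to X$ send every edge into $\{W\ge\eps_1\}$. By Theorem~\ref{thm:dense}, there are sets $N_e\subseteq X^2$, of density at most $\eps_1$, such that each of these maps sends some edge $e$ into $N_e$.

We define $\Gamma$ by an averaging step, as in \cite{HKLLS}. Its vertices are the parts. Join $U$ and $U'$, possibly equal, if $W\ge\eps_1$ on $U\times U'$ and every $N_e$ has density less than $1/|H|$ in both $U\times U'$ and $U'\times U$. If $H$ had a homomorphism to $\Gamma$, then choosing an independent random vertex in the part assigned to each $j\in[h]$ would avoid all the sets $N_e$ with positive probability. So there is no such homomorphism, and in particular $\Gamma$ has no loops.

Delete the edges of $G$ whose ends lie in parts not joined in $\Gamma$. Those with $W<\eps_1$ make up at most an $\eps_1$ proportion of the edges of $K$. The remaining pairs of parts cover at most a $2|H|^2\eps_1$ proportion of $X^2$. For small $\gamma_0$ they therefore cover at most a $(2|H|^2+1)\eps_1$ proportion of the edges of $K$. The total is at most $\eps$.
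\end{proof}

\appendix
\section{Lemma~\ref{lem:rh}}

Let $T_\tau$ be the operator on a finite product probability space that redraws each coordinate independently with probability $1-e^{-\tau}$. Mossel, Oleszkiewicz and Sen \cite{MOS} proved that
\[
\|T_\tau g\|_q\ge\|g\|_p\qquad\text{for all }g>0,\quad q<p<1,\quad\tau\ge\log\frac{1-q}{1-p}.
\]
By continuity this extends to $g\ge0$ when $p>0$.

In Lemma~\ref{lem:rh} we may assume that $\beta<1$. Fix the index $i$ and the value of $W$. By hypothesis there is a variable $Y'$, coupled with $X$ and distributed as $Y$, such that $Y$ is obtained from $Y'$ by redrawing each coordinate with probability $\beta$. Take $e^{-\tau}=1-\beta$, $p=\beta/2$ and $q=1-(1-p)/(1-\beta)<0$, and let $q'=q/(q-1)\in(0,1)$. The reverse H\"older inequality gives
\[
\Pr[A\cap B]=\E[\one_A(X)\,T_\tau\one_B(Y')]\ge\|\one_A\|_{q'}\|T_\tau\one_B\|_q\ge\Pr[A]^{1/q'}\Pr[B]^{1/p}.
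\]
So $\Pr[A\cap B\mid W]\ge\alpha^{1/q'+1/p}$ on a non-null event, which proves the lemma.

\end{document}
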